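\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{Claim}[theorem]
\newenvironment{subproof}{\begin{proof}[Proof of claim]}{\end{proof}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cT}{\mathcal{T}}
\newcommand{\GF}{\mathrm{GF}}

\begin{document}
\title[Dyadic matroids far from frame matroids]{A short construction of highly connected dyadic matroids far from frame matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grace and van Zwam proved that, for all $k$ and $t$, some vertically $k$-connected dyadic matroid is not a rank-$(\leq t)$ perturbation of a frame matroid or of the dual of one. This refuted a structure theorem announced by Geelen, Gerards, and Whittle. The original proof ends with a computer search.

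We give a short proof that can be checked by hand. We extend a cographic matroid, without raising its rank, so that it has as a minor the direct sum of many copies of one $22$-element matroid. Counting shows that neither this small matroid nor its dual is a frame matroid, and one of the copies survives any rank-$(\leq t)$ perturbation.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

The work of Robertson and Seymour on graph minors \cite{rs04} rests on a structural description of the graphs in a proper minor-closed class. Geelen, Gerards, and Whittle have pursued a similar description for matroids over a finite field, with frame matroids and their duals among the basic pieces. For highly connected matroids they announced a particularly clean statement, which we record below after fixing some terms.

An \emph{$\mathbb{F}$-represented matroid} is given by a matrix over the field $\mathbb{F}$, up to row operations, column scaling, and adding or removing zero rows. It is a \emph{represented frame matroid} if the matrix can be chosen with at most two nonzero entries in each column. Two $\mathbb{F}$-represented matroids are \emph{rank-$(\leq t)$ perturbations} of each other if they are given by matrices whose difference has rank at most $t$. For a matroid $M$ on $E$, write $\lambda_M(X)=r(X)+r(E-X)-r(M)$. We call $M$ \emph{vertically $k$-connected} if $\lambda_M(X)\geq k-1$ whenever neither $X$ nor $E-X$ is spanning.

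\begin{conjecture}[{\cite[Theorem 3.1]{ggw15}}]
\label{con:perturb}
For each finite field $\mathbb{F}$ and each proper minor-closed class $\mathcal{M}$ of $\mathbb{F}$-represented matroids, there are $k,t\in\mathbb{Z}_+$ with the following property. Every vertically $k$-connected member of $\mathcal{M}$ has a rank-$(\leq t)$ perturbation that is
\begin{itemize}
\item[(i)] a represented frame matroid,
\item[(ii)] the dual of a represented frame matroid, or
\item[(iii)] given by a matrix over a proper subfield of $\mathbb{F}$.
\end{itemize}
\end{conjecture}

Grace and van Zwam \cite[Theorem 3.6]{gvz18} disproved this by constructing, for all $k$ and $t$, a vertically $k$-connected dyadic matroid for which (i) and (ii) both fail. Their proof is the only earlier one that we know. It places four-element gadgets at distant vertices of a cubic graph, in positions compatible with a large clique minor. A sequence of matrix reductions and two pigeonhole arguments then bring an arbitrary perturbation down to finitely many cases, which are settled in SageMath. A separate density argument handles the dual outcome.

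We give a new proof of their theorem, stated here as Theorem \ref{thm:main}. The gadget is theirs (see Remark \ref{rem:gadget}), but we use it differently. We attach all the gadgets to edges at \emph{one} vertex of a highly connected graph $G$ of large girth. The resulting matroid has $M^*(G)$ as a spanning restriction, so its connectivity comes directly from $G$. We also choose the positions of the gadgets only after finding many cycles through that vertex. This lets us join the gadgets in any cubic pattern, and we use disjoint copies of $K_4$. Each copy yields a $22$-element matroid that violates the same counting bound for frame matroids as its dual does. Finally, a direct sum of many copies of a matroid cannot be destroyed by a small perturbation, as observed by Campbell, Gollin, Hatzel, Kwon, McCarty, Oum, and Wiederrecht \cite{cghkmow25}. Thus we never have to analyze the perturbing matrix, and (i) and (ii) are ruled out together.

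Apart from basic matroid theory, the proof quotes only Menger's theorem and the existence of graphs of large girth and connectivity. Section \ref{sec:preliminaries} collects the general lemmas, all of them known, with proofs. Section \ref{sec:construction} contains the construction, and Section \ref{sec:discussion} comments on its scope.

\section{Preliminaries}
\label{sec:preliminaries}

Our reference for matroids is Oxley \cite{o11}. We write $M(A)$ for the vector matroid of a matrix $A$, and $nN$ for the direct sum of $n$ copies of a matroid $N$. Recall that $\lambda_{M^*}=\lambda_M$, and that $\lambda_{M'}(X\cap E(M'))\leq\lambda_M(X)$ for every minor $M'$ of $M$.

The circuits of $M(A)$ are the minimal supports of nonzero vectors in the null space of $A$. The cocircuits arise in the same way from the row space. Restricting to a set keeps the null vectors supported in that set, and contracting a set erases its coordinates from all null vectors.

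A matroid is \emph{dyadic} if it is represented by a rational matrix whose nonzero subdeterminants all have the form $\pm2^j$ with $j\in\mathbb{Z}$. Dyadic matroids are closed under minors and duality, and are representable over every field of characteristic other than $2$; see also Whittle \cite{w97}.

It is convenient to work with frame matroids that need not be representable, as in Zaslavsky \cite{z94}.

\begin{definition}
A matroid $M$ is a \emph{frame matroid} if $M=M^+\backslash V$ for some matroid $M^+$ with a basis $V$ such that every element of $M^+$ is spanned by at most two elements of $V$.
\end{definition}

Appending an identity matrix shows that represented frame matroids are frame matroids. Part (ii) of the next lemma is the usual degree count. It is closely related to the density bound of Nelson and Walsh that is used in \cite[Section 2]{gvz18}.

\begin{lemma}
\label{lem:frame}
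Let $M$ be a frame matroid on $E$.
\begin{itemize}
\item[(i)] Every minor of $M$ is a frame matroid.
\item[(ii)] If all cocircuits of $M$ have size at least $g$, then $g\,r(M)\leq2|E|$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $M^+$ and $V$ as in the definition. For $e\in E$, let $V_e$ be the minimal subset of $V$ that spans $e$, so that $|V_e|\leq2$.

Deleting an element clearly leaves a frame matroid. If $e\in E$ is not a loop, choose $u\in V_e$. In $M^+/e$, the set $V-u$ is a basis and $u$ is spanned by at most one of its elements. Hence $M^+/e\backslash u$ shows that $M/e$ is a frame matroid. This proves (i).

For $v\in V$, let $E_v=\{e\in E:v\in V_e\}$. The elements $v$ with $E_v\neq\emptyset$ together span $E$, so there are at least $r(M)$ of them. For each such $v$, the set $V-v$ spans $E-E_v$ but no element of $E_v$, so $E_v$ contains a cocircuit of $M$. Therefore $g\,r(M)\leq\sum_v|E_v|\leq2|E|$.
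\end{proof}

\begin{definition}
If $e$ is an element of a matroid $M^+$, then $M^+/e$ is an \emph{elementary projection} of $M^+\backslash e$, and $M^+\backslash e$ is an \emph{elementary lift} of $M^+/e$.
\end{definition}

The following is the two-copy case of \cite[Lemmas 10.4 and 10.5]{cghkmow25}.

\begin{lemma}
\label{lem:twocopies}
If $M$ has a $2N$-minor, then every elementary lift or projection of $M$ has an $N$-minor.
\end{lemma}

\begin{proof}
By duality, it suffices to treat a projection $M^+/e$ of $M=M^+\backslash e$. Passing to a minor of $M^+$ that contains $e$, we may assume that $M=N_1\oplus N_2$ with $N_1\cong N_2\cong N$. If $E(N_1)$ does not span $e$, then $(M^+/e)|E(N_1)=N_1$. If it does, then $e$ is a loop of $M^+/E(N_1)$, and so $M^+/e/E(N_1)=M/E(N_1)=N_2$.
\end{proof}

To apply this to perturbations, we break them into lifts and projections, as in \cite[Lemma 2.1]{ggw15}.

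\begin{lemma}
\label{lem:survive}
If a represented matroid has a $4^tN$-minor, then each of its rank-$(\leq t)$ perturbations has an $N$-minor.
\end{lemma}

\begin{proof}
Let $A$ be a matrix, and let $u$ and $v$ be column vectors such that $A+uv^T$ is defined. Consider the matrices
\[
A'=\begin{bmatrix}A\\v^T\end{bmatrix}
\qquad\text{and}\qquad
\begin{bmatrix}A&-u\\v^T&1\end{bmatrix}.
\]
In the vector matroid of the second matrix, deleting the last column gives $M(A')$, and contracting it gives $M(A+uv^T)$. Thus $M(A+uv^T)$ is an elementary projection of $M(A')$. Taking $u=0$ shows that $M(A)$ is one too.

A matrix of rank at most $t$ is a sum of $t$ matrices of the form $uv^T$. Hence a rank-$(\leq t)$ perturbation can be carried out by $2t$ elementary lifts and projections. By Lemma \ref{lem:twocopies}, applied to $2^{2t-1}N,\ldots,2N,N$ in turn, at least half of the copies of $N$ survive each step.
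\end{proof}

We need two classical facts about graphs, both found in \cite{d17}. The first follows from Erd\H{o}s's graphs of large girth and chromatic number, together with Mader's theorem that large average degree forces a highly connected subgraph; see \cite[Section 11.2]{d17}.

\begin{theorem}
\label{thm:girth}
For every integer $h\geq3$, there is an $h$-connected graph of girth at least $h$.
\end{theorem}

\begin{theorem}[Menger]
\label{thm:menger}
Let $U$ and $W$ be sets of at least $h$ vertices each in an $h$-connected graph. Then there are $h$ vertex-disjoint paths, possibly of length zero, each meeting $U$ exactly in its first vertex and $W$ exactly in its last.
\end{theorem}

Geelen and Nelson \cite[Section 1]{gn17} point out that graphs like those of Theorem \ref{thm:girth} give cographic matroids of high vertical connectivity; see also \cite[Section 8.6]{o11}. We use this in the following form.

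\begin{lemma}
\label{lem:cycles}
Let $G$ be an $h$-connected graph of girth at least $h$. If both $X$ and $E(G)-X$ contain cycles, then $\lambda_{M(G)}(X)\geq h-1$.
\end{lemma}

\begin{proof}
Choose cycles $C\subseteq X$ and $D\subseteq E(G)-X$. Each has at least $h$ vertices, so Theorem \ref{thm:menger} gives $h$ disjoint paths between them. These paths use no edge of $C\cup D$. Contract the paths, and delete all other edges outside $C\cup D$. Now $C$ and $D$ form connected subgraphs, say with $c$ and $d$ vertices, that share $s\geq h$ vertices. In this minor,
\[\lambda(C)=(c-1)+(d-1)-(c+d-s-1)=s-1\geq h-1.\qedhere\]
\end{proof}

\section{The Construction}
\label{sec:construction}

All matrices in this section are rational. The basic ingredient is
\[
\Sigma=\begin{bmatrix*}1&1&1\\-1&-1&1\\1&-1&-1\\-1&1&-1\end{bmatrix*}.
\]
Its rows are the four $\pm1$-vectors whose entries have product $1$, so permuting its columns merely permutes its rows. The rows sum to zero, and the first three have determinant $4$. Hence any three rows have determinant $\pm4$.

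\begin{definition}
\label{def:S}
Let $\cT$ be a family of three-element subsets of a finite set $E$. The matrix $S(\cT)$ has columns indexed by $E$ and a block of four rows for each $T\in\cT$. This block equals $\Sigma$ on the columns in $T$ and is zero elsewhere.

For a simple cubic graph $Q$, let $S_Q$ be the matrix obtained by taking $E=E(Q)$ and, for each vertex, the triple of edges incident with it. Let $N_{22}$ be the vector matroid of the $16\times22$ matrix $[\,S_{K_4}\ \ I\,]$.
\end{definition}

\begin{lemma}
\label{lem:N22}
Neither $N_{22}$ nor $N_{22}^*$ is a frame matroid.
\end{lemma}

\begin{proof}
Write $S=S_{K_4}$. The matroid $N_{22}$ has rank $16$. Its dual has rank $6$ and is represented by $[\,I\ \ {-S^T}\,]$. No column of this matrix is zero. No two columns are parallel, since columns with the same support come from distinct rows of a single copy of $\Sigma$. Therefore all cocircuits of $N_{22}$ have size at least $3$.

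Each cocircuit of $N_{22}^*$ is the support of a vector $(x,-Sx)$, where $x\in\mathbb{Q}^{E(K_4)}$ is nonzero. If $x$ is nonzero on just one edge, then each end of that edge contributes four nonzero entries to $Sx$, and the support has size $9$. Otherwise $x$ is nonzero on at least two edges, and these meet at least three vertices. Each such vertex contributes at least two nonzero entries to $Sx$, because any three rows of $\Sigma$ are independent. The support then has size at least $2+3\cdot2=8$.

Since $3\cdot16=8\cdot6=48>2\cdot22$, both $N_{22}$ and $N_{22}^*$ violate Lemma \ref{lem:frame}(ii).
\end{proof}

\begin{definition}
\label{def:L}
Let $G$ be a simple graph with a fixed orientation, and let $\rho$ be a vertex of $G$. Let $\cT$ be a family of pairwise disjoint triples of edges, all incident with $\rho$. Let $B$ be the signed incidence matrix of $G$ with the row of $\rho$ removed, and let $S=S(\cT)$, with columns indexed by $E(G)$. We define $L(G,\rho,\cT)$ to be the vector matroid of
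\[
A=\begin{bmatrix}B&0\\S&I\end{bmatrix}.
\]
The columns through $I$ are indexed by a set $F$. The four elements of $F$ that belong to one triple form a \emph{gadget}.
\end{definition}

The null vectors of $B$ are the \emph{circulations} of $G$, that is, the vectors for which inflow equals outflow at every vertex. The null vectors of $A$ are therefore the vectors $(x,-Sx)$ with $x$ a circulation. In particular, $L(G,\rho,\cT)/F=M(G)$.

\begin{lemma}
\label{lem:dyadic}
The matroid $L(G,\rho,\cT)$ is dyadic.
\end{lemma}

\begin{proof}
Call an integer matrix \emph{light} if the absolute values in each column sum to at most $2$. We first recall why a nonsingular light matrix has determinant $\pm2^j$; compare \cite[Lemma 8A.3]{z82}. Choose a row $b$ with a nonzero entry in the first column. If another row $a$ has one too, then both entries are $\pm1$, and we clear the entry of $a$ by replacing $a$ with $a\pm b$. Now expand along the first column. Its only nonzero entry is $\pm1$ or $\pm2$. The matrix left after removing this column and the row $b$ is light, by the triangle inequality, so induction applies.

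Since the columns in $F$ are unit vectors, it suffices to consider a nonsingular square submatrix $D$ of $A$ that avoids them. For each $T\in\cT$, the matrix $D$ uses at most three rows of the block of $T$, as all four sum to zero. If it uses exactly two, say $u$ and $v$, replace them with $(u+v)/2$ and $(u-v)/2$. If it uses three, multiply them by the inverse of the corresponding $3\times3$ submatrix of $\Sigma$. These operations multiply the determinant by $\pm\frac12$ and $\pm\frac14$, respectively.

Afterwards, the rows coming from the block of $T$ have entries in $\{0,\pm1\}$, and their supports are disjoint subsets of $T$. The triples are disjoint, and an edge in a triple has only one nonzero entry in $B$, because it is incident with $\rho$. Thus the new matrix is light, and $\det D=\pm2^j$ for some $j$.
\end{proof}

It remains to choose the graph and the triples.

\begin{theorem}
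\label{thm:main}
For all $k,t\in\mathbb{Z}_+$, there is a vertically $k$-connected dyadic matroid $M$ that is neither a rank-$(\leq t)$ perturbation of a frame matroid nor a rank-$(\leq t)$ perturbation of the dual of a frame matroid. This holds for every representation of $M$ over every field.
\end{theorem}

\begin{proof}
Let $Q$ be the disjoint union of $4^t$ copies of $K_4$, let $m=|E(Q)|$, and let $h=\max\{k,2m\}+1$. By Theorem \ref{thm:girth}, there is an $h$-connected graph $G$ of girth at least $h$. Fix a vertex $\rho$ of $G$, and choose two disjoint sets of $m$ neighbors of $\rho$. As $G-\rho$ is $m$-connected, Theorem \ref{thm:menger} joins these sets by $m$ disjoint paths in $G-\rho$. Closing the paths through $\rho$ gives $m$ cycles, any two of which meet only in $\rho$. Index these cycles as $C_f$, for $f\in E(Q)$, and orient $G$ so that each $C_f$ is a directed cycle.

For each edge $f=uv$ of $Q$, name the two edges of $C_f$ at $\rho$ as $f_u$ and $f_v$. For each vertex $v$ of $Q$, let
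\[T_v=\{f_v:f\in E(Q)\text{ is incident with }v\}.\]
These triples are pairwise disjoint. Let $\cT=\{T_v:v\in V(Q)\}$, let $L=L(G,\rho,\cT)$, and let $M=L^*$. By Lemma \ref{lem:dyadic}, $M$ is dyadic.

\begin{claim}
\label{cla:connected}
The matroid $M$ is vertically $k$-connected.
\end{claim}

\begin{subproof}
Let $(X,Y)$ be a partition of $E(M)$ in which neither part spans $M$. Then both parts are dependent in $L$, so each contains the support of a nonzero null vector $(x,-Sx)$. Here $x$ is a nonzero circulation, and so its support contains a cycle of $G$. Since $M(G)=L/F$, Lemma \ref{lem:cycles} gives
\[\lambda_M(X)=\lambda_L(X)\geq\lambda_{M(G)}(X\cap E(G))\geq h-1\geq k.\qedhere\]
\end{subproof}

\begin{claim}
\label{cla:minor}
The matroid $L$ has a $4^tN_{22}$-minor.
\end{claim}

\begin{subproof}
Delete from $L$ the edges of $G$ that lie on none of the cycles $C_f$. Since these cycles meet only in $\rho$, the circulations supported on their union are exactly the vectors $x$ that take a constant value $y_f$ on each $C_f$. The values of such an $x$ on $T_v$ are the values of $y$ on the three edges of $Q$ at $v$. Hence $Sx=S_Qy$.

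Now contract all but one edge of each $C_f$. The null space becomes $\{(y,-S_Qy):y\in\mathbb{Q}^{E(Q)}\}$, which is the null space of $[\,S_Q\ \ I\,]$. This matrix represents $4^tN_{22}$.
\end{subproof}

By Claim \ref{cla:minor}, $M$ has a $4^tN_{22}^*$-minor. Let $M'$ be any rank-$(\leq t)$ perturbation of any representation of $M$. By Lemma \ref{lem:survive}, $M'$ has an $N_{22}^*$-minor, and so $(M')^*$ has an $N_{22}$-minor. Lemmas \ref{lem:frame}(i) and \ref{lem:N22} now show that neither $M'$ nor $(M')^*$ is a frame matroid.
\end{proof}

\begin{corollary}
Conjecture \ref{con:perturb} fails over $\GF(p)$ for every odd prime $p$.
\end{corollary}

\begin{proof}
The $\GF(p)$-represented matroids that are dyadic form a minor-closed class. It is proper, since the projective plane over $\GF(p)$ is representable only in characteristic $p$. For any $k$ and $t$, the matroid of Theorem \ref{thm:main} has a representation in this class, and both (i) and (ii) fail for it. Outcome (iii) is impossible over a prime field.
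\end{proof}

\begin{remark}
\label{rem:gadget}
Grace and van Zwam obtain their gadget by gluing $M(K_5)$ to a signed-graphic representation of $M(K_4)$. In their matrix \cite[proof of Lemma 3.4]{gvz18}, the four rows of a gadget impose the equations
\[x_1+e+g=x_2+e+f=x_3+f+g=d+e+f+g=0\]
on a null vector. The solution is $(d,e,f,g)^T=\frac12\Sigma(x_1,x_2,x_3)^T$, so their gadget and ours agree up to row operations and column scaling. The matrix $[\,\Sigma\ \ I\,]$ represents the dual of the non-Fano matroid. The gadget also appears in this form in recent work of Geelen, Gerards, and Whittle on circuits through three elements \cite[Section 2]{ggw26}.
\end{remark}

\section{Discussion}
\label{sec:discussion}

The proof uses a perturbation only as a sequence of $2t$ elementary lifts and projections, and Lemmas \ref{lem:frame} and \ref{lem:twocopies} hold for all matroids. It therefore shows slightly more than Theorem \ref{thm:main}: no sequence of at most $2t$ elementary lifts and projections turns $M$ into a frame matroid or the dual of one, even if the matroids along the way are not representable.

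On the other hand, each gadget is a four-element circuit of $M$, so $M$ is not $5$-connected in the sense of Tutte. Like the original examples, ours do not conflict with the version of Conjecture \ref{con:perturb} for Tutte connectivity proposed in \cite[Section 4]{gvz18}.

\end{document}
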